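\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}
\newcommand{\tK}{\widetilde{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Flop Transitions Outside Non-Extreme\\ Black Holes in M-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that any two Calabi-Yau threefolds related by flops are connected by a non-extreme five-dimensional black hole. If the extended K\"ahler cone has no boundary at finite volume, static black holes exist for all electric charges, all asymptotic moduli and all values of the non-extremality parameter. The same holds for every two-parameter threefold when the charge has a BPS attractor. An explicit example shows that the latter statement fails for three parameters. We also obtain a universal formula for the kink of the curvature at a flop, and a non-extreme strengthening of the BPS bound. One model is solved completely. In it, for an open set of data, the internal space stays at the conifold throughout a shell surrounding the horizon.
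\end{abstract}

\section{Introduction}

M-theory on a Calabi-Yau threefold reduces at low energies to five-dimensional $N=2$ supergravity \cite{CCDF}. The vector multiplet moduli take values in the extended K\"ahler cone. Its chambers, or phases, belong to birationally equivalent threefolds and are separated by flop walls \cite{Witten}. Since the moduli of a charged black hole depend on the radius, the threefold at the horizon can differ from the one at infinity.

Building on \cite{Chou,Sabra}, Gaida, Mahapatra, Mohaupt and Sabra \cite{GMMS} constructed such a solution in the ${\bf F}_1$ model. It is supersymmetric, its scalars are $C^1$, and its metric is $C^2$ but not $C^3$. Mohaupt \cite{Mohaupt} showed that this behaviour of BPS solutions is model independent, and Mayer and Mohaupt \cite{MM} proved that they have no curvature singularities inside the cone. The uniqueness of the attractor point was established in \cite{WZ}. The general existence result is due to Alim, Heidenreich and Rudelius \cite{AHR}: for every charge in the interior of the cone of movable curves there is a BPS black hole in every vacuum, however many flops lie on the way. They also solved the extreme non-BPS flows of one model with a flop. The cone of BPS black holes has since been studied in \cite{GHMMR,VWX}.

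These results concern extreme black holes, and the general ones use the fact that BPS flows are straight lines in dual coordinates. Away from extremality one has to solve a nonlinear second order boundary value problem \cite{FGK}. Explicit solutions are known for special prepotentials or charges \cite{KW,MV,MOPS}. In the extended K\"ahler cone there are two further difficulties. The coefficients of the equations jump at the walls, and the moduli may run into a boundary at finite distance. We know of no previous non-extreme solution which crosses a flop.

In this article we remove the assumption of extremality. Our main result, Theorem \ref{ThmEx}, gives black holes at any distance from extremality in three situations:
\begin{itemize}
\item for all charges and vacua, if the cone has no boundary at finite volume;
\item for all vacua and all charges with a BPS attractor, if $h^{1,1}=2$;
\item for any threefold, if the vacuum lies in an explicit neighbourhood of the attractor. This covers the interpolating solution of \cite{GMMS}.
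\end{itemize}
The theorem also shows that each BPS black hole of \cite{AHR}, on any threefold, is a limit of non-extreme ones. Some restriction is necessary far from extremality: we prove that the unrestricted analogue of the result of \cite{AHR} is false in the ${\bf F}_1$ model, which has $h^{1,1}=3$.

Section \ref{SecCone} collects the properties of the extended K\"ahler cone that we use. In section \ref{SecBH} we set up the equations and derive the mass bound and the behaviour at a flop. Section \ref{SecEx} contains the existence proof. The ${\bf F}_1$ model is treated in section \ref{SecF1}, and an exactly solvable model in section \ref{SecExact}. We conclude in section \ref{SecSum}.

\section{D=5, N=2 Supergravity on the Extended K\"ahler Cone}\label{SecCone}

Let $\cK\subset\mathbb R^{h^{1,1}}$ be the open extended K\"ahler cone of a projective Calabi-Yau threefold, with linear coordinates $\sigma^I$. In each phase the prepotential is $\cV=\frac16C_{IJK}\sigma^I\sigma^J\sigma^K>0$, where $C_{IJK}$ are the intersection numbers of that phase. We put
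\be
H_I=\partial_I\ln\cV,\qquad g_{IJ}=-\partial_I\partial_J\ln\cV .
\ee
We use the following known facts.

\begin{itemize}
\item[(K1)] $\cK$ is convex, and its division into phases is locally finite and polyhedral \cite{Kawamata}. The function $\cV$ is $C^2$. Near a generic point of a wall $\gamma\cdot\sigma=0$,
\be
\cV=\text{cubic polynomial}+\frac{N}{12}\,|\gamma\cdot\sigma|^3,\qquad N=\sum_d d^3n_d>0,
\label{flop}
\ee
where $n_d$ hypermultiplets of charge $d\gamma$ become massless on the wall \cite{Witten}.
\item[(K2)] $g_{IJ}$ is positive definite on $\cK$, flop walls included \cite{MM,AHR}.
\item[(K3)] The map $\sigma\mapsto H$ is a $C^1$ diffeomorphism of $\cK$ onto an open convex cone $\tK$, the interior of the cone of movable curves \cite{AHR}; see also \cite{LX}.
\item[(K4)] For $D\in\cK$ one has $D^I\partial_I\cV\geq0$ and $D^ID^J\partial_I\partial_J\cV\geq0$ on $\cK$. For rational $D$ these are, up to positive factors, the volumes of a surface in a movable linear system and of the curve in which two such surfaces meet. The general case follows by continuity.
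\end{itemize}

The scalar manifold is $\cM=\{X\in\cK:\cV(X)=1\}$, and the bosonic Lagrangian is proportional to \cite{GST}
\be
R-\tfrac12g_{IJ}(X)\,\partial_\mu X^I\partial^\mu X^J-\tfrac14g_{IJ}(X)F^I_{\mu\nu}F^{J\mu\nu}
\label{action}
\ee
plus a Chern-Simons term, which plays no role for static electric solutions. As in \cite{GMMS}, neutral hypermultiplets are constant and charged ones are integrated out. We set $4G_N=\pi$.

Norms and gradients refer to $g$. Homogeneity gives $g_{IJ}\sigma^J=H_I$ and $H\cdot\sigma=3$. If we write $\sigma=e^\psi X$ with $X\in\cM$, the metric is a product,
\be
|d\sigma|^2=3\,d\psi^2+|dX|^2 .
\ee
For an electric charge $q_I$ we define the central charge, the electric field and the black hole potential by
\be
Z=q\cdot\sigma,\qquad E^I=g^{IJ}q_J,\qquad P=|E|^2 .
\ee
The functions $Z$ and $P$ are homogeneous of degrees one and two. Splitting $E=\frac13Z\sigma+v$ with $v\perp\sigma$ gives $P=\frac13Z^2+|v|^2$. On $\cM$ we shall also use
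\be
\zeta(X)=\sqrt{3P(X)}\ \geq\ |Z(X)| .
\ee

\section{Non-Extreme Black Hole Solutions}\label{SecBH}

\subsection{The equations and the horizon}\label{SecEq}

A static, spherically symmetric, electric solution has the form \cite{FGK,MV,MOPS}
\be
ds^2=-e^{2\psi}dt^2+e^{-\psi}\Big(\tfrac14w^3d\tau^2+w\,d\Omega_3^2\Big),\qquad
w=\frac{c}{\sinh c\tau},
\label{metric}
\ee
with $F^I=E^I(\sigma)\,dt\wedge d\tau$ and $\sigma(\tau)=e^{\psi(\tau)}X(\tau)$. Spatial infinity is at $\tau=0$, the horizon is at $\tau=\infty$, and $c$ is the non-extremality parameter. The Maxwell equations are solved by this ansatz. The Einstein and scalar equations reduce to
\begin{align}
(g_{IJ}\sigma'^J)'&=\tfrac12\,\partial_Ig_{JK}\,(\sigma'^J\sigma'^K-E^JE^K),\label{eom}\\
|\sigma'|^2-P(\sigma)&=3c^2.\label{con}
\end{align}
Equation (\ref{eom}) is the Euler-Lagrange equation of $L=|\sigma'|^2+P(\sigma)$. Its coefficients are
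\be
\partial_Ig_{JK}=-\frac{C_{IJK}}{\cV}+H_IH_JH_K-H_Ig_{JK}-H_Jg_{IK}-H_Kg_{IJ},
\label{dg}
\ee
and only the first term jumps at a wall. For $c=0$ and $q\in\tK$ one has the BPS solution $\sigma_0$ of \cite{Sabra,AHR},
\be
H(\sigma_0(\tau))=H(X_\infty)+q\tau,\qquad \sigma_0'=-E .
\label{BPS}
\ee

For $c>0$ we introduce
\be
x=e^{-2c\tau},\qquad \chi=\psi+c\tau,\qquad \xi=e^{c\tau}\sigma=e^\chi X .
\ee
By a \emph{black hole with data} $(q,X_\infty,c)$ we mean a curve $\sigma:[0,\infty)\to\cK$ with locally Lipschitz derivative such that $\sigma(0)=X_\infty$, the curve $\xi$ converges in $\cK$ as $\tau\to\infty$, and (\ref{eom}), (\ref{con}) hold almost everywhere. When $\sigma$ lies on a wall, $C_{IJK}$ in (\ref{dg}) may be any convex combination of the intersection numbers of the adjacent phases.

If the walls are met at isolated radii, this last clause is irrelevant and we have ordinary solutions matched without sources, as in \cite{GMMS}. The clause also admits solutions which stay on a wall over an interval. We call these \emph{pinned}, and section \ref{SecExact} shows that they cannot be omitted. The Einstein and Maxwell equations always hold in the ordinary sense.

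Contracting (\ref{eom}) with $\sigma^I$, and then differentiating (\ref{con}), we find
\be
3\psi''=P(\sigma),\qquad \big(|X'|^2\big)'=e^{2\psi}\,\big(P(X)\big)' .
\label{two}
\ee
Since $\xi$ converges, $\chi''=O(x)$, and hence $\chi'=O(x)$ and $\chi'\leq0$. The constraint then gives $|X'|\to0$. As $P$ is locally Lipschitz, the second equation bounds the derivative of $|X'|$ by a constant times $x$. Integrating from the horizon, we obtain
\be
|\xi'|\leq \Lambda\,x/c ,
\label{speed}
\ee
where $\Lambda$ depends only on bounds for $P$ and its gradient along $\xi$.

Thus $\xi$ is a Lipschitz function of $x\in[0,1]$. The first equation in (\ref{two}) integrates to
\[
\frac{d\chi}{dx}=\frac1{12c^2}\int_0^1P\big(\xi(\lambda x)\big)\,d\lambda ,
\]
so that $\chi$ is $C^{1,1}$ in $x$. Put $x=1-2c/r^2$ and $dt_+=dt+e^{-3\chi/2}dr/x$. Then
\be
ds^2=-e^{2\chi}x\,dt_+^2+2e^{\chi/2}dt_+dr+e^{-\chi}r^2d\Omega_3^2 ,
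\ee
and $F^I=E^I(\xi)\,dx\wedge dt_+/2c$. Hence $r^2=2c$ is a non-degenerate horizon, at which the curvature and the field strengths are bounded. The ADM mass, the temperature and the entropy satisfy
\be
M=-3\psi'(0),\qquad T_HS_{BH}=2c .
\ee

\subsection{A mass bound}

The BPS relation $M=Z(X_\infty)$ is replaced by the following inequalities.

\begin{proposition}\label{PropMass}
Every black hole satisfies
\be
Z(X_\infty)^2\ \leq\ M^2-\Big(\tfrac32T_HS_{BH}\Big)^2\ \leq\ \zeta(X_\infty)^2 .
\ee
Equality on the left holds if and only if the moduli are constant and lie at a critical point of $Z$ on $\cM$.
\end{proposition}

\begin{proof}
Put $m=-3\psi'\geq3c$ and $m_0=\sqrt{Z(\sigma)^2+9c^2}$, and write $\sigma'=-\frac13m\sigma+s$ with $s\perp\sigma$. The constraint becomes
\[
m^2-m_0^2=3\big(|v|^2-|s|^2\big),
\]
which at $\tau=0$ gives the upper bound.

Let $\Delta=m-m_0$ and $\theta=|Z|/m_0<1$. From $m'=-P$ and $Z'=-\frac13mZ+\langle v,s\rangle$ we get
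\[
\Delta'=\frac{Z^2}{3m_0}\Delta-|v|^2-\frac{Z}{m_0}\langle v,s\rangle .
\]
By the constraint, $|\langle v,s\rangle|\leq\frac12(|v|^2+|s|^2)=|v|^2-\frac16(m+m_0)\Delta$. Therefore
\[
\Delta'\leq b\,\Delta-(1-\theta)|v|^2,\qquad b=\frac{Z^2}{3m_0}-\frac{\theta(m+m_0)}6=O(e^{-c\tau}).
\]
The function $\Delta\exp(-\int_0^\tau b)$ is thus non-increasing, and it tends to zero at the horizon. Hence $\Delta(0)\geq0$. Equality forces $\Delta\equiv0$ and $v\equiv0$, and then $s\equiv0$. Conversely, $v=s=0$ gives $\Delta=0$.
\end{proof}

\subsection{Behaviour at a flop}

Let $\mu=\gamma\cdot X$ be the signed volume of the flopping curve. Let $\varepsilon=\gamma_IF^I_{\hat t\hat\tau}$ be the electric field, in an orthonormal frame, acting on a membrane wrapped on it. A dot denotes the derivative with respect to proper radial distance, and $[\,\cdot\,]$ the jump in the same direction.

\begin{theorem}\label{ThmJump}
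Outside the horizon the metric of every black hole is locally $C^{2,1}$. Where the moduli cross a wall transversally at a generic point,
\be
[\dot R]=\frac N3\,|\dot\mu|\,\varepsilon^2,\qquad
[\ddot X^I]=\frac N2\,\sgn(\dot\mu)\,(\dot\mu^2+\varepsilon^2)\,g^{IJ}(X)\gamma_J .
\label{jump}
\ee
\end{theorem}

\begin{proof}
The first statement follows from $3\psi''=P(\sigma)$, because $P$ is locally Lipschitz. We orient the radial direction by $\tau$. By (\ref{flop}) and (\ref{dg}),
\[
[\partial_Ig_{JK}]=-Ne^{-3\psi}\sgn(\gamma\cdot\sigma')\,\gamma_I\gamma_J\gamma_K .
\]
Using $\partial_IP=-\partial_Ig_{JK}E^JE^K$ and (\ref{eom}), we obtain
\begin{align*}
[P']&=Ne^{-3\psi}|\gamma\cdot\sigma'|\,(\gamma\cdot E)^2,\\
g_{IJ}[\sigma''^J]&=-\tfrac12[\partial_Ig_{JK}]\,(\sigma'^J\sigma'^K+E^JE^K).
\end{align*}
Let $n=4e^\psi/w^3$ be the inverse of the $\tau\tau$ component of (\ref{metric}). The trace of the Einstein equations and (\ref{con}) give
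\[
R=n\Big(\tfrac12|X'|^2-\tfrac16P\Big)=n\Big(\tfrac13P+\tfrac32(c^2-\psi'^2)\Big).
\]
Since $\psi''$ is continuous, $[\dot R]=\frac13n^{3/2}[P']$ and $[\ddot X]=ne^{-\psi}[\sigma'']$. On the wall $\dot\mu=\sqrt n\,e^{-\psi}\gamma\cdot\sigma'$ and $\varepsilon=\sqrt n\,e^{-\psi}\gamma\cdot E$, and (\ref{jump}) follows.
\end{proof}

At such a crossing the scalars are never $C^2$, and the metric is $C^3$ only if $\varepsilon=0$. The proof applies to $c=0$ as well. For BPS solutions $\varepsilon^2=\dot\mu^2$, so that $[\dot R]=\frac N3|\dot\mu|^3$. This gives the size and sign of the discontinuity found in \cite{GMMS,Mohaupt}.

\section{Existence of Interpolating Solutions}\label{SecEx}

Let $q\in\tK$. The function $q\cdot\sigma-\ln\cV$ is strictly convex on $\cK$ and has a critical point. Its minimum on the ray through $X\in\cM$ is $3+3\ln(Z(X)/3)$. Hence $Z$ has a unique minimum $Z_*>0$ on $\cM$, at the attractor point $X_*$. For small $\eta$ the sets $\{Z\leq Z_*+\eta\}$ are compact, and they shrink to $X_*$ as $\eta\to0$. Also $\zeta(X_*)=Z_*$.

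\begin{theorem}\label{ThmEx}
A black hole with data $(q,X_\infty,c)$ exists for every $c>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\cV$ vanishes on the boundary of $\cK$, and $q$ and $X_\infty$ are arbitrary;
\item[(b)] $h^{1,1}=2$, $q\in\tK$, and $X_\infty$ is arbitrary;
\item[(c)] $q\in\tK$, and the set $\{X\in\cM:Z(X)\leq\zeta(X_\infty)\}$ is compact.
\end{itemize}
For every threefold and every $X_\infty$, moreover:
\begin{itemize}
\item[(d)] for any $q$, a black hole exists for all sufficiently large $c$;
\item[(e)] for $q\in\tK$, a black hole exists for all sufficiently small $c$. As $c\to0$, its moduli converge uniformly on $[0,\infty)$ to those of the BPS solution, and $\sigma\to\sigma_0$ in $C^1$ on bounded intervals.
\end{itemize}
\end{theorem}

We minimize the radial action with the moduli confined to a compact set. We then show in each case that the confinement has no effect.

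\subsection{The variational problem}\label{SecVar}

Let ${\cal B}\subset\cM$ be a compact set containing $X_\infty$. Consider
\be
I=\int_0^\infty\ell\,d\tau,\qquad
\ell=|\xi'|^2+xP(\xi)=3(\psi'+c)^2+|X'|^2+P(\sigma),
\ee
on locally absolutely continuous curves with $\xi(0)=X_\infty$ and $X(\tau)\in{\cal B}$. Constant $\xi$ gives $I=P(X_\infty)/2c$.

We have $|\chi(\tau)|\leq\sqrt{\tau I/3}$. On each bounded interval a minimizing sequence therefore stays in a compact subset of $\cK$ and is bounded in $H^1$. A subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$. The integrand is non-negative, continuous, and convex in $\xi'$. So $I$ is lower semicontinuous, and the limit is a minimizer.

For a minimizer put $J(\tau)=\int_\tau^\infty\ell$. Comparison with the curve for which $\xi$ is constant after $\tau$ gives
\[
J(\tau)\leq\frac{xP(\xi(\tau))}{2c}\leq-\frac{J'(\tau)}{2c}.
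\]
Thus $J(\tau)\leq J(0)e^{-2c\tau}$. Integration by parts yields $\int_0^\infty e^{c\tau}\ell\,d\tau\leq2J(0)$, and the Cauchy-Schwarz inequality gives
\be
\int_0^\infty|\xi'|\,d\tau\leq\sqrt{\frac{2J(0)}c}\leq\frac{\sqrt{P(X_\infty)}}{c}.
\label{length}
\ee
In particular $\xi$ converges in $\cK$.

We claim that \emph{a minimizer which stays in the interior of ${\cal B}$ is a black hole}. Since $\ell=L+6c\psi'+3c^2$, the curve $\sigma$ locally minimizes $\int L$ with fixed end points on every bounded interval. Varying its parametrization shows that $|\sigma'|^2-P$ is constant. Because $\ell$ is integrable, the constant is $3c^2$. This is (\ref{con}), and it shows that $\sigma$ is locally Lipschitz.

Now we use Clarke's Euler-Lagrange inclusion \cite{Clarke}. For a Lipschitz local minimizer of a locally Lipschitz Lagrangian, there is an absolutely continuous momentum $\Pi$ with $(\Pi',\Pi)\in\partial L(\sigma,\sigma')$ almost everywhere. Here $\partial L$ is the convex hull of the limits of gradients of $L$ at nearby points. As $g$ is continuous, all these limits give $\Pi=2g\sigma'$. The other component of the inclusion is then (\ref{eom}), with the convex combinations allowed in section \ref{SecEq}. Finally $\Pi'$ is locally bounded, so $\sigma'$ is locally Lipschitz. This proves the claim.

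\subsection{Cones without boundaries at finite volume}

Suppose that some closed ball around $X_\infty$ of radius greater than $\sqrt{P(X_\infty)}/c$ is compact. Taking it as ${\cal B}$, we obtain a black hole from (\ref{length}). Small balls are compact, which proves (d). To prove (a) we show that in that case all closed balls are compact.

By (K4), at every point of $\cK$ and for every $D\in\cK$,
\be
|D|^2=(H\cdot D)^2-\frac{D^ID^J\partial_I\partial_J\cV}{\cV}\leq(H\cdot D)^2,\qquad H\cdot D>0 .
\label{DD}
\ee
Since $dH=-g\,d\sigma$, it follows that $|d\ln(H\cdot D)|\leq|d\sigma|$. If $X$ is within distance $\rho$ of $X_\infty$, then $H(X_\infty)\cdot D\leq e^\rho H(X)\cdot D$. Taking $D=X$ and using (\ref{DD}) at $X_\infty$, we find
\[
\sqrt{g_{IJ}(X_\infty)X^IX^J}\leq H(X_\infty)\cdot X\leq3e^\rho .
\]
The ball is therefore bounded in $\mathbb R^{h^{1,1}}$. If $\cV$ vanishes on $\partial\cK$, then $\cM$ is closed in $\mathbb R^{h^{1,1}}$, and the ball is compact. This proves (a). The number of phases need not be finite.

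\subsection{Two-parameter models}

If $h^{1,1}=2$, then $\cM$ is an interval. Let $\phi$ be its arc length, and let subscripts denote derivatives. Within a phase,
\[
C(X,X,X)=6,\qquad C(X,X,X_\phi)=0,\qquad C(X,X_\phi,X_\phi)=-1 .
\]
Differentiating these relations, with $\kappa=\frac12C(X_\phi,X_\phi,X_\phi)$, gives
\[
X_{\phi\phi}=\tfrac13X+\kappa X_\phi,\qquad \kappa_\phi=3\kappa^2-\tfrac12 .
\]
From $P=\frac13Z^2+Z_\phi^2$ we then obtain
\begin{align}
P_\phi&=\tfrac43ZZ_\phi+2\kappa Z_\phi^2,\\
P_{\phi\phi}&=4\big(\tfrac13Z+\kappa Z_\phi\big)^2+\big(\tfrac13+6\kappa^2\big)Z_\phi^2\ \geq\ 0 .
\end{align}
At a wall $\kappa$ increases by $\frac N2|\gamma\cdot X_\phi|^3$, so $P_\phi$ can only jump upwards. Hence $P$ is convex on all of $\cM$. For $q\in\tK$ its minimum is at $X_*$.

Let ${\cal B}$ be a compact interval with $X_\infty$ and $X_*$ in its interior. Project a curve $X(\tau)$ onto the segment between these two points, keeping $\psi$ fixed. This does not increase $P$, and it strictly lowers the kinetic term if the curve leaves the segment. A minimizer therefore stays in the segment, which proves (b).

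\subsection{Trapping of the moduli}

We now show that every minimizer, for any ${\cal B}$, satisfies
\be
Z(X(\tau_1))\leq\zeta(X(\tau_0))\qquad\text{whenever }\tau_0\leq\tau_1 .
\label{trap}
\ee
Part (c) follows by taking $\tau_0=0$ and choosing ${\cal B}$ to contain the set $\{Z\leq\zeta(X_\infty)\}$ in its interior.

We compare the minimizer with Reissner-Nordstr\"om solutions, using their first order form \cite{MSW}. Define
\be
\Phi(z)=\int_0^{|z|}\frac{2u\,du}{\sqrt{u^2+9c^2}+3c}.
\ee
Then $|\Phi_z|<2$, and for all real $y$ and $z$,
\be
3(y+c)^2+\tfrac13z^2+yz\,\Phi_z(z)=3\Big(y+\tfrac13\sqrt{z^2+9c^2}\Big)^2 .
\label{square}
\ee
This identity gives the two bounds
\be
\Phi\big(e^{\psi}Z(X)\big)\ \leq\ J(\tau)\ \leq\ \Phi\big(e^{\psi}\zeta(X)\big),
\label{sandwich}
\ee
with $\psi$ and $X$ evaluated at $\tau$. For the lower bound we use $Z'=\psi'Z+\langle v,s\rangle$, where $s$ is the part of $\sigma'$ orthogonal to $\sigma$. Then
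\[
\ell+\frac{d}{d\tau}\Phi(Z(\sigma))\geq|s|^2+|v|^2+\Phi_z\langle v,s\rangle\geq0 ,
\]
and we integrate this up to the horizon. For the upper bound we continue the curve after $\tau$ with constant $X$ and $3\psi'=-\sqrt{e^{2\psi}\zeta^2+9c^2}$. By (\ref{square}), this continuation has action $\Phi(e^\psi\zeta)$.

Suppose that (\ref{trap}) fails, and put $\zeta_0=\zeta(X(\tau_0))$. Then $\zeta(X(\tau_1))>\zeta_0$. We may replace $\tau_0$ by the last time before $\tau_1$ at which $\zeta=\zeta_0$. On $[\tau_0,\tau_1]$ we then have $P(\sigma)\geq\frac13e^{2\psi}\zeta_0^2$, so (\ref{square}) gives $\ell\geq-\frac d{d\tau}\Phi(e^\psi\zeta_0)$. Together with the lower bound in (\ref{sandwich}) at $\tau_1$, this yields
\begin{align*}
J(\tau_0)&\geq\Phi\big(e^{\psi(\tau_0)}\zeta_0\big)-\Phi\big(e^{\psi(\tau_1)}\zeta_0\big)+\Phi\big(e^{\psi(\tau_1)}Z(X(\tau_1))\big)\\
&>\Phi\big(e^{\psi(\tau_0)}\zeta_0\big).
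\end{align*}
This contradicts the upper bound in (\ref{sandwich}) at $\tau_0$, and (\ref{trap}) is proved.

\subsection{The extreme limit}

Let $q\in\tK$, and write the BPS solution as $\sigma_0=e^{\psi_0}X_0$. By (\ref{BPS}),
\[
X_0\to X_*,\qquad e^{\psi_0}=O(1/\tau),\qquad \psi_0'<0,\qquad Z(\sigma_0)'=-P(\sigma_0).
\]
Let ${\cal B}$ be a compact neighbourhood of the closure of the curve $X_0$. As a comparison curve, follow $\sigma_0$ up to $\tau=1/c$ and then use the continuation with constant $X$ described above. Since $\Phi(z)\leq2|z|$, the minimizer satisfies
\be
I\leq2Z(X_\infty)+O(c).
\label{upper}
\ee
On the other hand $L=|\sigma'+E|^2-2Z'$. For any fixed $\tau_1$, (\ref{sandwich}) therefore gives
\be
I\geq2Z(X_\infty)+\int_0^{\tau_1}|\sigma'+E|^2d\tau+\Big(\Phi(Z(\sigma))-2Z(\sigma)+6c\psi\Big)\Big|_{\tau=\tau_1}.
\label{lower}
\ee
By (\ref{upper}), $\sigma$ stays on $[0,\tau_1]$ in a compact subset of $\cK$ which is independent of small $c$. Also $\Phi(z)\to2|z|$ locally uniformly as $c\to0$. Hence the integral in (\ref{lower}) tends to zero. Now $H'-q=-g\,(\sigma'+E)$, so $H(\sigma)\to H(X_\infty)+q\tau$ uniformly on $[0,\tau_1]$. By (K3), $\sigma\to\sigma_0$ uniformly on this interval.

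Given $\eta>0$, choose $\tau_1$ so that $\zeta(X_0(\tau))<Z_*+\eta$ for $\tau\geq\tau_1$. For small $c$ we then have $\zeta(X(\tau_1))<Z_*+\eta$. By (\ref{trap}), $X$ remains in $\{Z<Z_*+\eta\}$ from $\tau_1$ up to the horizon. Thus $X\to X_0$ uniformly on $[0,\infty)$.

For small $c$ the minimizer therefore lies in the interior of ${\cal B}$ and is a black hole. Equations (\ref{eom}) and (\ref{con}) bound $\sigma'$ and $\sigma''$ on bounded intervals uniformly in $c$, so the convergence there is $C^1$. This proves (e) and completes the proof of Theorem \ref{ThmEx}. \hfill$\Box$

\medskip

It follows that \emph{any two phases of any threefold are connected by a non-extreme black hole which crosses finitely many walls, all transversally.} Indeed, choose $q$ so that $X_*$ is in the interior of one phase. In the projectivized cone $\tK$ the BPS flows are segments ending at $q$. By Sard's theorem, for almost every $X_\infty$ in the other phase the segment meets the walls transversally and only at generic points. By (e), the black holes with small $c$ cross the same walls transversally and in the same order. These solutions are not pinned, and Theorem \ref{ThmJump} applies at each wall.

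\section{The ${\bf F}_1$ Model}\label{SecF1}

In the notation of \cite{Chou,GMMS}, the two phases of this model are
\begin{align}
\cV_{II}&=\tfrac38U^3+\tfrac12UT^2-\tfrac16W^3, && U>W>0,\quad T>\tfrac32U,\\
\cV_{III}&=\cV_{II}+\tfrac16(W-U)^3, && W>U>0,\quad T>W+\tfrac12U .
\end{align}
The cone has boundaries at finite volume, so parts (a) and (b) of Theorem \ref{ThmEx} do not apply.

\subsection{The interpolating solution away from extremality}

Up to the scale of the charges, the interpolating solution of \cite{GMMS} has
\be
(q_T,q_U,q_W)=\big(1,\tfrac52,-\tfrac29\big),\qquad X_\infty\propto Y=\big(\tfrac92,1,\tfrac1{\sqrt2}\big).
\ee
The vacuum lies in region II and the attractor in region III. We verify condition (c).

Let $\cV^{IJ}$ be the inverse Hessian of $\cV$. Then $g^{IJ}=\frac12Y^IY^J-\cV\,\cV^{IJ}$ at the point $Y$, where
\[
\cV=\frac{21}2-\frac{\sqrt2}{24},\qquad q\cdot Y=7-\frac{\sqrt2}9,\qquad \cV^{IJ}q_Iq_J=\frac79-\frac{4\sqrt2}{81}.
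\]
Therefore
\be
\zeta(X_\infty)^2=3\,\cV^{-2/3}\Big(\tfrac12(q\cdot Y)^2-\cV\,\cV^{IJ}q_Iq_J\Big)<\frac{3\times16.03}{4.77}<10.1 .
\ee
On the four faces of $\partial\cK$ the scale invariant function $Z(X)^3=(q\cdot\sigma)^3/\cV$ is bounded below as follows. On the first three we set $U=1$.
\begin{itemize}
\item On $W=0$ it equals $(T+\frac52)^3/(\frac38+\frac12T^2)$. The minimum for $T\geq\frac32$ is $\frac{98}3$, at $T=\frac92$.
\item On $T=\frac32$, $0\leq W\leq1$, it is at least $\frac23(\frac{34}9)^3>35$.
\item On $T=W+\frac12$ we have $\cV=W+\frac13$ and $q\cdot\sigma=\frac{74}{27}+\frac79\cV$. The inequality of arithmetic and geometric means gives the lower bound $\frac{27}4\cdot\frac79(\frac{74}{27})^2>39$.
\item On $U=0$ it is infinite, since $\cV=0$ and $q\cdot\sigma>0$.
\end{itemize}
Thus $Z^2\geq(98/3)^{2/3}>10.2$ on the boundary. The projectivized closed cone is compact, so condition (c) holds.

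The charges and vacuum of \cite{GMMS} therefore admit a black hole for every $c>0$. Their BPS flow meets the flop wall once and transversally, so for small $c$ the same is true of the non-extreme solution, and its horizon lies in region III. For large $c$, (\ref{length}) shows that the solution stays in region II.

\subsection{An obstruction at the $SU(2)$ boundary}

In region III put $T=s+\frac12p+\frac32a$, $U=p-a$ and $W=s$. Then
\be
\cV_{III}=sp^2+\tfrac13p^3-(s-p)a^2-\tfrac43a^3 .
\label{VIII}
\ee
The cone ends at $a=0$, $s>p$, where the gauge symmetry is enhanced to $SU(2)$. We take
\be
(q_T,q_U,q_W)=(22,34,-2),\qquad q\cdot\sigma=20s+45p-a .
\label{badq}
\ee
The equations $\partial_I\cV_{II}=q_I$ are solved by $U=\frac13(\sqrt{134}-\sqrt2)$, $T=\frac32U+\sqrt2$, $W=2$. This point lies in region II. Hence $q\in\tK$, and there is a BPS black hole in every vacuum.

\begin{proposition}\label{PropNo}
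Let $\bar X$ be the boundary point $(s,p,a)=45^{-1/3}(4,3,0)$. There are constants $k,c_1>0$ and a neighbourhood ${\cal O}$ of $\bar X$ with the following property. If $c>c_1$, $X_\infty\in{\cal O}\cap\cM$ and $a(X_\infty)<k/c^2$, then there is no black hole with charge (\ref{badq}) whose moduli stay in $\cK$.
\end{proposition}

\begin{proof}
At $(s,p,a)=(4,3,0)$ one has $\cV=45$, $Z=215$ and
\[
g=\begin{pmatrix}1/25&1/75&0\\ 1/75&17/75&0\\ 0&0&2/45\end{pmatrix},\qquad
E=\tfrac12\,(885,\,345,\,-45).
\]
At $a=0$, equations (\ref{dg}) and (\ref{VIII}) give
\[
\partial_aP=\frac{4E^a}{\cV}\Big((s-p)Z-E^s+E^p-2E^a\Big),
\]
which equals $20$ at this point. Choose a small compact neighbourhood ${\cal N}$ of $\bar X$ in $\mathbb R^3$ on which (\ref{VIII}) defines a smooth positive metric, with ${\cal N}\cap\cK={\cal N}\cap\{a>0\}$. We may assume that $g^{aJ}\partial_JP\geq16k>0$ on ${\cal N}$.

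Suppose that a black hole exists. The constraint gives $|\xi'|^2=xP(\xi)+6c\chi'\leq xP(\xi)$. The length travelled by $\xi$ before leaving ${\cal N}$ is therefore $O(1/c)$. If ${\cal O}$ is small and $c$ is large, $\xi$ never leaves ${\cal N}$, and (\ref{speed}) holds with a uniform constant.

In terms of $\xi$, the $a$-component of (\ref{eom}) reads
\[
(\xi^a)''=\tfrac12x\,g^{aJ}\partial_JP-\Gamma^a_{JK}\xi'^J\xi'^K ,
\]
where $\Gamma$ denotes the Christoffel symbols of $g$. The last term is $O(x^2/c^2)$, so $(\xi^a)''\geq4kx$ for large $c$. Since $\xi'$ decays exponentially,
\[
\xi^a(\infty)=a(X_\infty)-\int_0^\infty\tau\,(\xi^a)''\,d\tau\leq a(X_\infty)-\frac k{c^2}<0 .
\]
This point is outside $\cK$, which is a contradiction.
\end{proof}

Thus part (b) of Theorem \ref{ThmEx} cannot be extended to $h^{1,1}=3$. The reason is that far from extremality the moduli are displaced along $-\nabla P$, whereas BPS flows follow $-\nabla Z$. At $\bar X$ the first vector points out of the cone and the second points into it.

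\section{An Exactly Solvable Model}\label{SecExact}

The hypersurface of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$ has $\cV=2\sigma^1(\sigma^2)^2+\frac13(\sigma^2)^3$, with a flop of $64$ curves at $\sigma^1=0$. Its extreme black holes were found in \cite{AHR}. We now determine all the non-extreme ones.

In the variables $p=3^{-1/3}(\sigma^2+2\sigma^1)$ and $a=2\cdot3^{-1/3}\sigma^1$, the extended cone is $p>|a|$ and
\be
\cV=(p-|a|)^2(p+2|a|).
\ee
The prepotential vanishes on the boundary, so a black hole exists for all data by Theorem \ref{ThmEx}(a).

\subsection{Uniqueness}

Write $q\cdot\sigma=3\alpha p+6\beta a$, and define $\varphi$ in the two phases by
\begin{align*}
a\geq0:&& u&=p+2a=e^{\psi+2\varphi},& y&=p-a=e^{\psi-\varphi},\\
a\leq0:&& \tilde u&=p-2a=e^{\psi-2\varphi},& \tilde y&=p+a=e^{\psi+\varphi}.
\end{align*}
The metric is $3d\psi^2+6d\varphi^2$. The potential is $A^2u^2+2B^2y^2$ in the first phase and $\tilde A^2\tilde u^2+2\tilde B^2\tilde y^2$ in the second, where
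\[
A=\alpha+2\beta,\quad B=\alpha-\beta,\qquad \tilde A=\alpha-2\beta,\quad \tilde B=\alpha+\beta .
\]
Its one-sided derivatives at the wall are
\be
\partial_\varphi P\big|_{\varphi=0\pm}=12\,\beta(2\alpha\pm\beta)\,e^{2\psi}.
\label{kink}
\ee
So $P$ is convex on each half plane and its slope does not decrease across the wall. It is therefore convex on the whole $(\psi,\varphi)$ plane.

Almost everywhere on the set where $a=0$ one has $a'=0$. There the convex combination in (\ref{eom}) affects only the electric term. Hence (\ref{eom}) says precisely that $(6\psi'',12\varphi'')$ is a subgradient of $P$. For two black holes with the same data, monotonicity of subgradients then shows that $3(\psi_1-\psi_2)^2+6(\varphi_1-\varphi_2)^2$ is convex in $\tau$. This function is non-negative, bounded and initially zero, so it vanishes. The black hole is therefore unique. The same argument applies from any initial point $\sigma(\tau_*)$.

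\subsection{Crossing and pinned solutions}

In the first phase the equations decouple into $(\ln u)''=A^2u^2$ and $(\ln y)''=B^2y^2$, and similarly in the second. The solution of the first equation with $u=\lambda$ and $u'/u=-\rho$ at $\tau=\tau_*$ is
\be
f[\lambda,\rho,A]=\frac{\lambda}{\cosh\omega(\tau-\tau_*)+\frac\rho\omega\sinh\omega(\tau-\tau_*)},\qquad \omega^2=\rho^2-A^2\lambda^2 .
\label{f}
\ee
Here $\omega$ may be imaginary or zero. The constraint is $\omega_u^2+2\omega_y^2=3c^2$. If a solution stays in one phase up to the horizon, convergence of $\xi$ requires $\omega_u=\omega_y=c$ and $\rho>0$.

By the symmetry $(a,\beta)\to(-a,-\beta)$ we may take a vacuum with $u_\infty>y_\infty$. (A vacuum on the wall corresponds, up to this symmetry, to $\tau_*=0$ below.) For the functions (\ref{f}) with $\omega_u=\omega_y=c$ and initial values $u_\infty$, $y_\infty$, the ratio $y/u$ is monotonic in $\tau$. Its limit exceeds one exactly when
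\be
\frac1{u_\infty}+\sqrt{\frac1{u_\infty^2}+\frac{A^2}{c^2}}\ >\ \frac1{y_\infty}+\sqrt{\frac1{y_\infty^2}+\frac{B^2}{c^2}} .
\label{reach}
\ee
If (\ref{reach}) fails, these functions stay in the first phase and give the black hole.

If (\ref{reach}) holds, the black hole must reach the wall for the first time at some finite $\tau_*$, with $u=y=\lambda$. Moreover $|A|>|B|$, that is, $\beta(2\alpha+\beta)>0$. By uniqueness it suffices to exhibit one solution for $\tau\geq\tau_*$. There are two cases.

\emph{Crossing, $|\beta|<2|\alpha|$.} Both slopes in (\ref{kink}) are positive, so $|\tilde A|<|\tilde B|$. Put $\tilde\rho_u=\sqrt{c^2+\tilde A^2\lambda^2}$ and $\tilde\rho_y=\sqrt{c^2+\tilde B^2\lambda^2}$. The functions
\be
\tilde u=f[\lambda,\tilde\rho_u,\tilde A],\qquad \tilde y=f[\lambda,\tilde\rho_y,\tilde B]\qquad(\tau\geq\tau_*)
\ee
satisfy $\tilde u>\tilde y$ for $\tau>\tau_*$, so they stay in the second phase. Continuity of $p'$ and $a'$ fixes the exterior part:
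\be
u=f\Big[\lambda,\frac{4\tilde\rho_y-\tilde\rho_u}3,A\Big],\qquad
y=f\Big[\lambda,\frac{2\tilde\rho_u+\tilde\rho_y}3,B\Big]\qquad(\tau\leq\tau_*).
\ee
Its exponents are
\[
\omega_u^2=c^2-\tfrac89\delta,\qquad\omega_y^2=c^2+\tfrac49\delta,\qquad
\delta=\tilde\rho_u\tilde\rho_y-\tilde A\tilde B\lambda^2-c^2>0 .
\]
The exterior part thus lies outside the usual non-extreme ansatz \cite{MV,MOPS}, in which all exponents equal $c$.

\emph{Pinning, $|\beta|\geq2|\alpha|$.} Now zero lies between the two slopes in (\ref{kink}). Put $Q^2=\alpha^2+2\beta^2$ and $\rho=\sqrt{c^2+Q^2\lambda^2}$. The solution is
\begin{align}
a&=0,& p&=f[\lambda,\rho,Q] &&(\tau\geq\tau_*),\\
u&=f[\lambda,\rho,A],& y&=f[\lambda,\rho,B] &&(\tau\leq\tau_*).
\end{align}
The moduli reach the wall tangentially and remain there up to the horizon.

In both cases $\lambda$ and $\tau_*$ are determined by $u(0)=u_\infty$ and $y(0)=y_\infty$, with $u>y>0$ finite on $[0,\tau_*)$.

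For $|\beta|>2|\alpha|$, condition (\ref{reach}) holds for all vacua sufficiently close to the wall. There is thus an open set of data for which the only black hole is pinned, and matching at isolated radii gives no solution. This includes $\alpha=0$, the charge of the flopping curve, which in \cite{GMMS} was associated with massless solutions. For this charge and a vacuum on the wall, the central charge vanishes, but the black hole has mass $M=3\sqrt{c^2+2\beta^2}$.

\section{Summary}\label{SecSum}

We have shown that topology change outside a black hole requires neither supersymmetry nor extremality. Non-extreme black holes connect any two phases of any extended K\"ahler cone. They exist at every distance from extremality for cones without boundaries at finite volume, for all charges with a BPS attractor in two-parameter models, and for the data of \cite{GMMS}. At a transversal flop the kink of the curvature is given by (\ref{jump}). In contrast to the BPS case, the moduli can reach a flop wall at a finite radius and remain there. They can also be driven out of the cone even though the charge has a regular attractor.

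Several questions remain open. For $h^{1,1}\geq3$ and cones with boundaries at finite volume, our conditions are sufficient, and we have not characterized all data for which a solution exists. Solutions reaching an $SU(2)$ boundary might be continued by a Weyl reflection, as was done for BPS solutions in \cite{Mohaupt}. Uniqueness has been proved only in the model of section \ref{SecExact}. Finally, all our statements concern the effective action (\ref{action}). Where $\varepsilon^2>\dot\mu^2$ on a wall, and in particular in the pinned shells, one expects pair creation of the light hypermultiplets. We make no claim about stability against this process.

\end{document}
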